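\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\as}{\alpha_s}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{BFKL growth in the hard scale dependence\\ of forward $Z_0$+jet production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resummed predictions for the azimuthal decorrelation of a $Z_0$ boson and a jet
take the hard scale dependence of the parton distributions from the
Collins--Soper equation. We show that this equation fails at leading twist for
the distributions that enter this process. It misses the terms $\as^{n+2}Y^n$,
$n\ge1$, where $Y$ is the logarithm of the hard scale. These terms are needed at
N$^3$LL, the order following the best existing predictions. We sum them in closed
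form, at leading order in $1/N_c$, for all partonic channels. The correction
grows with the BFKL pomeron intercept for an incoming quark and with the adjoint
BFKL intercept for an incoming gluon. From five loops on it cannot be absorbed
into any Collins--Soper kernel.
\end{abstract}

\section{Motivation}

Forward production of an electroweak boson and a jet at the Large Hadron Collider
probes the transverse momentum of partons at small $x$ with a simple final state.
The LHCb experiment has measured
\begin{equation}
pp\to Z_0\,(\to\mu^+\mu^-)+\mathrm{jet}
\end{equation}
at pseudorapidities between $2.0$ and $4.5$ \cite{LHCb}, where the two momentum
fractions satisfy $x_A\ll x_B$. Van Hameren, Kotko and Kutak \cite{HKK} compared
these data with hybrid High Energy Factorization. They found that the normalized
azimuthal decorrelation is reproduced only if the unintegrated gluon distribution
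depends on the hard scale. They introduced this dependence through models of the
Sudakov factor, and left aside the theoretical validity of the factorization.

The models can now be replaced by calculations. Sudakov and small $x$ logarithms
have been combined in \cite{MXY,XYZ}, and next-to-leading order results in the
hybrid approach are given in \cite{Taels,HN}. In the collinear approach the
decorrelation is known at next-to-leading logarithmic (NLL) accuracy for the
standard jet axis \cite{NLL}. The most accurate result, by Chien et
al.\ \cite{Chien}, uses the winner-take-all axis and reaches NNLL. It has the form
\begin{equation}
\frac{d\sigma}{dq_x\,dp_T\,dy_Z\,dy_j}
=\sum_{a,b}\int\frac{dr}{2\pi}\,e^{iq_xr}\,W_{ab}(|r|),\qquad
W_{ab}=H_{ab\to Zj}\,f_{a/A}\,f_{b/B}\,J_j\,S .
\label{eq:std}
\end{equation}
Here $|q_x|\simeq p_T(\pi-\Delta\phi)$, the $f$'s are the transverse momentum
dependent (TMD) distributions of color singlet production, and $H$, $J$, $S$ are
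the hard, jet and soft functions. The rapidity intervals available for radiation
between the jet and the two incoming partons are
\begin{equation}
Y_{A,B}=\ln(Q_{A,B}\,r),\qquad
Q_{A,B}=p_T+\sqrt{M_Z^2+p_T^2}\;e^{\pm(y_j-y_Z)},
\end{equation}
where hadron $B$ moves in the forward direction. The hard scale dependence in
Eq.~(\ref{eq:std}) follows from the Collins--Soper equation \cite{Collins}, which
states that $\partial\ln f/\partial Y$ depends neither on $Y$ nor on the process.
The same equation is used at small $x$ \cite{XYZ}.

In $Z_0$+jet production, however, color flows both into and out of the hard
vertex. The distributions then contain both past- and future-pointing Wilson lines
\cite{BMP}. In particular, the gluon distribution is of the dipole type and not of
the Weizs\"acker--Williams (WW) type \cite{DMXY}. Model calculations show that
Glauber exchange with spectators breaks TMD factorization in such situations
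\cite{break}. Its effect in perturbative QCD has been less clear.
Ref.~\cite{Chien} concluded that Eq.~(\ref{eq:std}) is unaffected through order
$\as^3$. The factorization violating terms of the two-loop splitting amplitudes
cancel after squaring and summing over colors \cite{split}. A role for BFKL
dynamics has been anticipated \cite{RS,SYZ}, and Barcaro et al.\ \cite{BGGP}
recently showed that a single Glauber exchange reggeizes in the amplitude. We are
not aware of a resummation of these effects in the $Z_0$+jet cross section.

In the present paper we carry out this resummation for the leading tower of
logarithms. We work at leading twist, with $1/r$ much larger than the hadronic and
saturation scales. We take as given the factorization of Drell--Yan production and
semi-inclusive deep inelastic scattering (SIDIS) \cite{Collins}, and the
factorization in rapidity on which high energy evolution is based \cite{Balitsky}.

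\section{Results}

Let $\as$ be taken at the scale $1/r$, and let $\eta=\as N_cY/\pi$. We count $\eta$
as being of order one, so that terms $\as^2\eta^n$ are N$^3$LL. At this accuracy
Eq.~(\ref{eq:std}) must be corrected by
\begin{equation}
W_{ab}\;\to\;W_{ab}\,\big[1+\Delta_a(\eta_A)+\Delta_b(\eta_B)\big].
\label{eq:main}
\end{equation}
The factor $1+\Delta_a$ is also the ratio of the TMD distribution with the Wilson
lines of our process to the standard one. For gluons it is the ratio of the dipole
and WW distributions.

To state the functions $\Delta$ we define
\begin{gather}
k^2=\nu^2+\frac{n^2}{4},\qquad \gamma=\frac{1+|n|}{2}+i\nu,\qquad
\lambda=\Big[\nu^2+\frac{(n-1)^2}{4}\Big]\Big[\nu^2+\frac{(n+1)^2}{4}\Big],
\nonumber\\
\chi=2\psi(1)-2\re\psi(\gamma),\qquad
E=2\re\psi\big(\gamma+\tfrac12\big)-2\psi(1)-\frac{|n|}{2k^2},\\
B=\re\sum_{l=0}^\infty\frac{(-1)^l}{(l+\gamma)^2}.\nonumber
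\end{gather}
Here $\chi$ is the BFKL eigenvalue \cite{Lipatov} and $E$ is its counterpart in the
adjoint representation \cite{BLS}. For a quark or an antiquark, in any channel, we
find
\begin{equation}
\Delta_q=-\frac{\as^2}{4}\zeta_3\eta-\frac{\as^2}{\pi}\sum_{n\ \mathrm{even}}
\int_{-\infty}^{\infty}d\nu\,\frac{k^2B}{\lambda}\,\frac{e^{\eta\chi}-1}{\chi}.
\label{eq:Dq}
\end{equation}
For a gluon, unpolarized or linearly polarized, we find
\begin{equation}
\Delta_g=-\frac{\as^2}{2}\zeta_3\eta+\frac{\as^2}{8\pi}\sum_{n}
\int_{-\infty}^{\infty}\frac{d\nu}{k^4}
\Big[\eta-C(\nu,n)\,\frac{1-e^{-\eta E}}{E}\Big].
\label{eq:Dg}
\end{equation}
The sums run over both signs of $n$. In integrals over $d\nu/k^4$ with $n=0$, the
$\nu^2$ term of the Taylor series of the numerator is subtracted.

The function $C$ equals one unless $\ln(1/x_A)$ is resummed as well. In that case
it is given by Eq.~(\ref{eq:C}) below, and Eq.~(\ref{eq:Dg}) gives the hard scale
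dependent part $\Delta_g(\eta)-\Delta_g(0)$. For $C=1$ the expansions begin with
\begin{equation}
\Delta_q=-\frac{\as^2}{2}\Big[\zeta_3\eta+\frac38\zeta_5\eta^3+\dots\Big],\qquad
\Delta_g=-\frac{\as^2}{2}\Big[\zeta_3\eta+\frac23\zeta_5\eta^3+\dots\Big].
\label{eq:series}
\end{equation}
The linear terms in Eq.~(\ref{eq:series}) are exact in $N_c$. The higher orders
have corrections suppressed by $1/N_c^2$. The rest of this section derives these
formulas.

\paragraph{Reduction to two Coulomb exchanges.}
Let the active parton $a$ have transverse position $u$ in the amplitude and $v$ in
the conjugate amplitude, with $|u-v|=r$. Let $T_j$ and $T_b$ be the color
generators of the jet and of the other incoming parton, both counted as outgoing.
Then $T=T_j+T_b$ is the charge of $a$, and the hard vertex embeds the color space
of $a$ in that of the pair $j,b$.

In the operator definition of the distribution, $b$ supplies a past-pointing Wilson
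line and $j$ a future-pointing one \cite{BMP}. Turning a line from the past to the
future multiplies it by an infinite line $U$. Compared with the Drell--Yan
operator, ours therefore contains the loop $\Omega_j$, where
\[
\Omega_i=U_i^\dagger(v)\,U_i(u)=\exp(iT_i\cdot\Phi).
\]
Write $\av{O}$ for the Drell--Yan matrix element with $O$ inserted, normalized to
$\av1=1$. Parity combined with time reversal turns both lines around and leaves
T-even distributions unchanged \cite{Collins02,BMP}. Hence
$\av{\Omega_j}=\av{\Omega_b}$ and $\av{\Omega_j\Omega_b}=1$, which gives the exact
relation
\begin{equation}
\Delta_a=\av{\Omega_j}-1=-\tfrac12\av{(\Omega_j-1)(\Omega_b-1)} .
\end{equation}

The loops act on the spectators $s$ that remain when $a$ is removed. At lowest
order each spectator, at transverse position $z_s$, acquires its Coulomb phase:
\[
\Phi^c=\as\varphi^c,\qquad \varphi^c=\sum_s\tau_sT_s^c,\qquad
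\tau_s=\tau(z_s),\qquad \tau(z)=\ln\frac{|z-u|^2}{|z-v|^2}.
\]
Thus
\begin{equation}
\Delta_a=\frac{\as^2}{2}\av{XX'},\qquad X=T_j\cdot\varphi,\quad X'=T_b\cdot\varphi .
\label{eq:master}
\end{equation}
Since $\as^2$ is explicit, the average is needed only at leading logarithmic
accuracy.

Two facts about such averages will be used. First, an operator with one adjoint
index $c$, averaged over the spectators, is proportional to $T^c$. For a gluon the
other invariant, the $d$ symbol, is excluded by charge conjugation. Combined with
\begin{equation}
f^{cde}\,T_j^c\,T_b^d\,T^e=0,
\label{eq:fTTT}
\end{equation}
this shows that the order of $X$ and $X'$ is immaterial. Second,
$\av{\varphi^c}=0$ as a matrix in the color of $a$. Indeed, the leading logarithmic
matrix elements of $T\cdot\varphi$ are real and symmetric, while the reflection
that exchanges $u$ and $v$ reverses the sign of $\varphi$.

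\paragraph{From the distributions to the cross section.}
Exchanges that involve both hadrons could spoil Eq.~(\ref{eq:main}). To examine
them, cut the rapidity axis on both sides of the jet. The partons beyond the cuts
act on the central slice as Wilson lines \cite{Balitsky}. The spectators are
infinite lines, with the same position in the amplitude and its conjugate. The
partons $a,b,j$ are half lines, displaced by $r$ between the two.

The slice contains no large rapidity interval, so it is needed only to two loops.
Its logarithm is a sum of connected webs \cite{GSW}, which at this order join two
lines with color factor $T\cdot T$ or three lines with $fTTT$. In the sum over
final state cuts a spectator acts only on its causal future. At one loop the
spectators of $A$ therefore produce only the phase $i(T_j-T_b)\cdot\Phi/2$, since
each half line crosses half of their shock wave. The terms through order $\as^2$
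fall into four classes.
\begin{itemize}
\item Webs without spectators build the standard soft function.
\item A web containing spectators of both hadrons needs a displaced line in the
future of both. Without the jet it cancels, as in Drell--Yan production
\cite{Collins,DGOPS}. A web joining the jet to one line of $A$ and one line of $B$,
active or spectator, vanishes by Eq.~(\ref{eq:fTTT}).
\item The product of a one-loop phase and a correction that does not involve
spectators of the same hadron vanishes, because $\av{\varphi^c}=0$.
\item All other terms involve the spectators of one hadron, say $A$. Apart from the
square of the phase, they contain at most one generator $T_j$ or $T_b$. This class
includes the subleading corrections to the evolution of the spectators.
\end{itemize}
The relative deviation from Eq.~(\ref{eq:std}) due to hadron $A$ thus has the form
\[
c_0+c_+\,T_j\cdot T+c_-\,T_b\cdot T-\tfrac18\av{[(T_j-T_b)\cdot\Phi]^2},
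\]
where $c_0$ and $c_\pm$ do not depend on the representations of $j$ and $b$. The
deviation vanishes for $T_j=0$, which is color singlet production. It also vanishes
for $T_b=0$, which has the Wilson lines of SIDIS, because the displacement is
perpendicular to the jet and the winner-take-all axis is insensitive to soft
radiation. Hence $c_+=c_-$ and $c_0+c_+T^2=\frac18\av{(T\cdot\Phi)^2}$. What remains
is exactly Eq.~(\ref{eq:master}). Adding the contribution of $B$ gives
Eq.~(\ref{eq:main}).

\paragraph{Evolution of the spectators.}
At $Y=0$ the spectators lie at distances much larger than $r$, where $\tau=0$. They
act as one charge at infinity which neutralizes $a$. A step in $Y$ adds a softer
gluon, with color $c$ and position $z$, through the current
\[
J_u^c=K_uT^c+\sum_sK_sT_s^c,\qquad K_i=\frac{z-z_i}{|z-z_i|^2},
\]
where $z_u=u$ and $z_v=v$. The usual soft gluon evolution \cite{Mueller,KLW} of the
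overlap of the wave functions reads
\begin{equation}
\begin{split}
\partial_Y\av{\psi_v|O|\psi_u}&=\frac{\as}{\pi^2}\int d^2z\,\av{\psi_v|\cL O|\psi_u},\\
\cL O&=J_v^\dagger OJ_u-\tfrac12J_v^\dagger J_vO-\tfrac12OJ_u^\dagger J_u .
\end{split}
\label{eq:L}
\end{equation}
It does not depend on the spin of $a$. The term $\cL1=-\frac12(K_u-K_v)^2T^2$ is
the one-loop Collins--Soper kernel, which cancels in the normalized average.

At large $N_c$ the state is a chain of dipoles. Those formed by two spectators
evolve with the BFKL kernel. A dipole formed by $a$ and a spectator $w$ emits with
weight $d\eta\,d^2z\,\kappa_{ww}/2\pi$, where
\[
\kappa_{ss'}=(K_s-K_v)\cdot(K_{s'}-K_u).
\]
The new gluon then replaces $w$ as the neighbor of $a$. Once the Collins--Soper
term is removed, the virtual corrections conserve the total weight.

Now use complex coordinates and the map $Z=(z-u)/(z-v)$, for which $\tau=\ln|Z|^2$.
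The emission weight becomes a function of the ratio $\xi=Z/Z_w=e^{t/2+i\theta}$
alone:
\begin{equation}
d\mu(\xi)=\frac{d^2z}{2\pi}\kappa_{ww}
=\frac{d^2\xi}{2\pi}\frac{\re\xi}{|\xi|^2|1-\xi|^2}
=\frac{dt\,d\theta}{4\pi}\frac{\cos\theta}{D(\xi)},\qquad
D(\xi)=\frac{|1-\xi|^2}{|\xi|}.
\end{equation}
This is what makes the problem solvable. The neighbor of $a$ performs a walk in
$\ln Z$ with independent steps. The weight of a step need not be positive, since it
is an overlap of two different amplitudes.

The angular integral of $\cos n\theta\,d\mu$ is
$\frac12dt\,e^{-|nt|/2}\,[(e^{|t|}-1)^{-1}+\frac12(1-\delta_{n0})]$. With
$e_{\nu n}=e^{i\nu t+in\theta}$ it follows that
\begin{equation}
\int d\mu\,(1-e_{\nu n})=\frac E2,\qquad \int d\mu\,t=0,\qquad
\int d\mu\,t^2=2\zeta_3 .
\label{eq:mom}
\end{equation}

\paragraph{Incoming quark.}
One of $j,b$ is now a gluon and the other is in the fundamental representation. The
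identity $t^et^c[t^d,t^e]=\delta^{cd}/4$ gives $T_j^cT_b^d=-\delta^{cd}/(4C_F)$ on
the color space of $a$, so that
\[
\Delta_q=-\frac{\as^2}{8C_F}\av{\varphi^2}.
\]
One emission gives $\av{\varphi^2}=4C_F\zeta_3\eta$ for any $N_c$, which is the
first term of Eq.~(\ref{eq:series}).

At large $N_c$, color neutrality turns $\varphi^2$ into
$\frac12N_c\sum(\tau_s-\tau_{s'})^2$, summed over dipoles, with $\tau=0$ assigned
to $a$. By Eq.~(\ref{eq:mom}) the dipole containing $a$ contributes
$\av{\tau_w^2}=2\zeta_3\eta$ to the sum. Each step of the walk also leaves behind a
dipole whose ends have ratio $\xi$, and this dipole starts a BFKL cascade.
Therefore
\begin{equation}
\Delta_q=-\frac{\as^2}{8}\Big[2\zeta_3\eta+\int_0^\eta d\eta'R(\eta')\Big],\qquad
R(\eta)=\int d\mu\;e^{\eta\cH}\,t^2,
\label{eq:R}
\end{equation}
where the dipole kernel, acting on functions of the ratio, is
\begin{equation}
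(\cH F)(\xi)=\int\frac{d^2Z}{2\pi|Z|^2}\,\frac{D(\xi)}{D(Z)D(\xi/Z)}
\,\big[F(Z)+F(\xi/Z)-F(\xi)\big].
\label{eq:H}
\end{equation}

We diagonalize $\cH$ with Lipatov's functions
$\mathcal E=(z_{12}/z_{10}z_{20})^h(\bar z_{12}/\bar z_{10}\bar z_{20})^{\bar h}$,
where $h,\bar h=(1\pm n)/2+i\nu$. They have eigenvalue $\chi$. They are complete for
the measure $d^2z_1d^2z_2/|z_{12}|^4$, with weight
$\pi^{-4}\sum_n\int d\nu\,k^2\int d^2z_0$ \cite{Lipatov}.

The operator $|z_{12}|^4\partial_1\bar\partial_1\partial_2\bar\partial_2$ has
eigenvalue $\lambda$ on $\mathcal E$. It maps $t^2=(\tau_1-\tau_2)^2$ to
$2\pi^2r^4[\delta^2(z_1-u)\delta^2(z_2-v)+(u\leftrightarrow v)]$. This gives the
known expansion of the dipole--dipole amplitude \cite{NW},
\begin{equation}
e^{\eta\cH}t^2=\frac4{\pi^2}\sum_{n\ \mathrm{even}}\int d\nu\,\frac{k^2}{\lambda}
\,e^{\eta\chi}\,\Psi,\qquad
\Psi=\int d^2z_0\,\mathcal E(z_1,z_2;z_0)\,\mathcal E^*(u,v;z_0).
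\end{equation}

It remains to integrate $\Psi$ with $d\mu$. Everything is invariant under a common
rescaling and rotation of $Z_0,Z_1,Z_2$. We may therefore fix $Z_0=1$, that is
$z_0=\infty$, and integrate over $d^2Z_2/|Z_2|^2$ instead. Setting $u-v=1$ and
$g(z)=1/[(z-v)(\bar z-\bar u)]$, we obtain
\[
\int d\mu\,\Psi=\frac1{2\pi}\int d^2\rho\;\rho^{h-1}\bar\rho^{\,\bar h-1}\,
\re\int d^2z\,g(z+\rho)\,g^*(z).
\]
By partial fractions the inner integral equals
$-2\pi\ln|\rho|^2/[(1+\rho)(1-\bar\rho)]$. For even $n$, the $n$th harmonic of
$1/[(1+\rho)(1-\bar\rho)]$ is $|\rho|^{|n|}/(1+|\rho|^2)$ inside the unit circle and
$-|\rho|^{-|n|}/(1+|\rho|^2)$ outside. Thus
\[
\int d\mu\,\Psi=-2\pi\re\int_0^1ds\,\frac{s^{\gamma-1}\ln s}{1+s}=2\pi B,
\]
and
\begin{equation}
R(\eta)=\frac8\pi\sum_{n\ \mathrm{even}}\int d\nu\,\frac{k^2B}{\lambda}\,e^{\eta\chi}.
\label{eq:Rspec}
\end{equation}
Inserting this in Eq.~(\ref{eq:R}) gives Eq.~(\ref{eq:Dq}).

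As a check, set $\eta=0$ and write
$B=\int_0^\infty dt\,t\cos(\nu t)\,e^{-(1+|n|)t/2}/(1+e^{-t})$. The integral over
$\nu$ and the sum over $n$ are then elementary, and give
\[
R(0)=8\int_0^\infty dt\,t\Big[-\ln(1-e^{-t})-\frac{t}{2(e^t+1)}\Big]=2\zeta_3,
\]
as required by Eq.~(\ref{eq:mom}).

\paragraph{Incoming gluon.}
Here $j,b$ form a quark--antiquark pair in the octet state, and $a$ has two
neighbors $w,w'$. The planar part of $\av{XX'}$ is proportional to
$N_c^2\av{\tau_w\tau_{w'}}$. It does not evolve, because the two walks are
independent and have no drift. We must therefore keep the color exact before
expanding in $1/N_c$.

We let the operators act on the full octet plus singlet space of the pair. With
$d_uO=OJ_u-J_uO$, Eq.~(\ref{eq:L}) implies the product rule
\begin{equation}
\cL(XX')=(d_vX)^\dagger(d_uX')+X(\cL X')+(\cL X)X'-X(\cL1)X' .
\label{eq:prod}
\end{equation}
Let $M^e=\frac12[T_j^e,T^2]$. The color algebra gives
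\begin{gather*}
if^{cde}T^cT_j^d=M^e-\tfrac12N_cT_j^e,\qquad
if^{cde}T_j^dT^c=M^e+\tfrac12N_cT_j^e,\\
T^cT_j^eT^c=\tfrac12\{T^2,T_j^e\}-\tfrac12N_cT_j^e,\qquad M\cdot T=0 .
\end{gather*}
Using these relations and $T=-\sum_sT_s$, and writing $\tau=\tau(z)$, one finds
\begin{align}
(d_vX)^c&=if^{cde}\,T_j^d\sum_sT_s^e\,(K_s-K_v)(\tau-\tau_s),\\
\cL X&=\sum_s(\tau-\tau_s)\,T_s^e\Big[\frac{N_c}2\kappa_{ss}T_j^e-\omega_sM^e\Big]
-\frac14(K_u-K_v)^2\{T^2,X\},
\end{align}
where $\omega_s=(K_u-K_v)\cdot(K_s-\frac12K_u-\frac12K_v)$. The formulas for $X'$
follow from $T_j\to T_b$ and $M\to-M$, and $d_u$ has $K_u$ in place of $K_v$.

The terms with $\kappa_{ss}$ vanish on integration over $z$, by Eq.~(\ref{eq:mom}).
The terms with $T^2$ add up in Eq.~(\ref{eq:prod}) to
$-\frac12N_c(K_u-K_v)^2XX'$, which is the Collins--Soper term. For the rest we need
matrix elements between the octet states $|m\rangle$ and the singlet $|0\rangle$.
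The Fierz identity gives
\begin{gather*}
\langle m'|f^{cde}f^{cd'e'}T_j^dT_b^{d'}|m\rangle
=\tfrac14(\delta^{m'e}\delta^{me'}+\delta^{m'e'}\delta^{me}),\\
\langle0|T_j^e|m\rangle=-\langle0|T_b^e|m\rangle=\delta^{em}/\sqrt{2N_c}.
\end{gather*}
Let $P_s$ be the operator that removes an active gluon of color $m$ and applies
$T_s^m$. Define also
\[
G_{ss'}=\int d^2z\,\kappa_{ss'}(\tau-\tau_s)(\tau-\tau_{s'}),\qquad
h_s=\int d^2z\,\omega_s(\tau-\tau_s).
\]
The first term of Eq.~(\ref{eq:prod}) integrates to
$\frac14\sum G_{ss'}(P_s^\dagger P_{s'}+P_{s'}^\dagger P_s+\delta_{ss'}T\cdot T_s)$.
Here $G_{ss}=4\pi\zeta_3$ for every $s$, and $\sum_sT\cdot T_s=-N_c$. Adding the
terms with $M$, we obtain an equation valid for any $N_c$:
\begin{equation}
\partial_\eta\av{XX'}=-\zeta_3+\frac1{4\pi N_c}\sum_{s,s'}
\big\langle(G_{ss'}+G_{s's}+\tau_sh_{s'}-h_s\tau_{s'})\,P_s^\dagger P_{s'}\big\rangle .
\label{eq:exact}
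\end{equation}
The divergences of $h_s$ at $z\to u,v$ consist of a constant and a multiple of
$\tau_s$. Both drop out, the constant because $\sum_sP_s=0$. The same identity makes
the sum in Eq.~(\ref{eq:exact}) vanish at $\eta=0$, when all spectators are at
infinity. This gives the linear term of $\Delta_g$ in Eq.~(\ref{eq:series}).

At large $N_c$ only the two neighbors contribute. The operators $P_w$ and $P_{w'}$
produce the same color chain, with coefficients $\pm\sqrt{N_c/2}$, and all other
$P_s$ are smaller by $1/N_c$. The terms with $h_s$ then cancel, and
\begin{equation}
\partial_\eta\av{XX'}=-\zeta_3+\frac{\av I}{4\pi},\qquad
I=G_{ww}+G_{w'w'}-G_{ww'}-G_{w'w}.
\label{eq:gl}
\end{equation}
Since $\int d\mu\,t=0$, the four terms combine into
\begin{equation}
I=\int d^2z\,(K_w-K_{w'})^2(\tau-\tau_w)(\tau-\tau_{w'})=\pi\,\cH t^2,
\label{eq:IH}
\end{equation}
which is a function of $\xi=Z_w/Z_{w'}=e^{t/2+i\theta}$.

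The M\"obius map that exchanges the pairs $(w,w')$ and $(u,v)$ brings this integral
to the form $\int d^2Z\,|Z|^{-2}F(F-t)$, with $F=\ln(|Z-\xi|^2/|Z-1|^2)$. Expanding
the logarithms in angular harmonics gives
\begin{equation}
I=\pi\Big[8\zeta_3-\frac{|t|^3}{6}
-4\sum_{n\ge1}\Big(\frac{|t|}{n^2}+\frac2{n^3}\Big)e^{-n|t|/2}\cos n\theta\Big]
=\sum_n\int\frac{d\nu}{k^4}\,(1-e_{\nu n}).
\label{eq:I}
\end{equation}
Each of the two walks multiplies $\av{e_{\nu n}}$ by $e^{-\eta E/2}$. Hence
$\av{e_{\nu n}}=C(\nu,n)\,e^{-\eta E}$, where $C$ is the initial value. Integrating
Eq.~(\ref{eq:gl}) over $\eta$ now gives Eq.~(\ref{eq:Dg}).

Without small $x$ resummation both walks start at $Z=1$, so $C=1$. With it, $w$ and
$w'$ start at the ends of the dipole that emitted the active gluon. Let
$n(w,w';x_A)$ be the BFKL dipole density of hadron $A$ \cite{Mueller}. Then
\begin{equation}
C(\nu,n)=\frac{\int d^2w\,d^2w'\,n(w,w';x_A)\,V\,e_{\nu n}(Z_w/Z_{w'})}
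{\int d^2w\,d^2w'\,n(w,w';x_A)\,V}.
\label{eq:C}
\end{equation}
Here $V$ is the product of the emission vectors $K_w-K_{w'}$ at $z=u$ and at $z=v$,
contracted with the polarization tensor of the gluon.

\paragraph{Expansion to five loops.}
In the integral of Eq.~(\ref{eq:H}) with $d\mu$, the factor $D(\xi)$ cancels. Take
$Z$ and $Z'=\xi/Z$ as variables, with angles $\theta$ and $\theta'$. For
$F=1-e_{\nu n}$ the bracket equals $F(Z)F(Z')$, so the double integral factorizes
once $\cos(\theta+\theta')$ is expanded. The cosines give Eq.~(\ref{eq:mom}), and
the sines give $\int dt\,d\theta\,F\sin\theta/(4\pi D)=-in/(4k^2)$. Therefore
\begin{equation}
\int d\mu\,\cH(1-e_{\nu n})=\frac{E^2}4+\frac{n^2}{16k^4}.
\label{eq:fact}
\end{equation}
For $n=0$ the right side is of order $\nu^4$. The coefficient of $\nu^2$ thus gives
$\pi R'(0)=\int d\mu\,I=0$, and the terms $\eta^2$ vanish in both channels.

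For the next order we use the representation \cite{DDP}
\[
\frac1{2\pi}\sum_n\int d\nu\,\frac{E}{k^2}\,e_{\nu n}
=\frac12\ln|1-\xi|^2\,\ln|1-1/\xi|^2 .
\]
It can be checked by applying $k^2=-|\xi|^2\partial\bar\partial$, which turns both
sides into $-\cos\theta/D$. Parseval's identity then gives
\begin{equation}
\sum_n\int d\nu\,\frac{E^2}{k^4}
=\frac12\int\frac{d^2\xi}{|\xi|^2}\ln^2|1-\xi|^2\,\ln^2|1-1/\xi|^2=16\pi\zeta_5 .
\label{eq:S2}
\end{equation}
The value follows from the coefficient $8\zeta_5$ of $p^2q^2$ in
\[
\int\frac{d^2\xi}{\pi|\xi|^2}\,|1-\xi|^{2p}\,|1-1/\xi|^{2q}
=\frac{\Gamma(-p)\Gamma(-q)\Gamma(1+p+q)}{\Gamma(1+p)\Gamma(1+q)\Gamma(-p-q)} .
\]
For the gluon, Eq.~(\ref{eq:S2}) gives $\av I=-8\pi\zeta_5\eta^2+\dots$. For the
quark, Eqs.~(\ref{eq:IH}), (\ref{eq:I}) and (\ref{eq:fact}), together with
$\int d\nu/k^8=40\pi/|n|^7$, give $R''(0)=4\zeta_5+5\zeta_5=9\zeta_5$. This
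completes Eq.~(\ref{eq:series}).

\section{Discussion and conclusions}

Consider first the structure of the result. The terms linear in $\eta$ in
Eq.~(\ref{eq:series}) could be described as a process dependent shift of the
three-loop Collins--Soper kernel. The cubic terms cannot, since they make
$\partial\ln f/\partial Y$ depend on $Y$. At large $\eta$, Eq.~(\ref{eq:Dq}) is
dominated by $n=0$ and Eq.~(\ref{eq:Dg}) by $n=\pm1$, in both cases near $\nu=0$.
For $C=1$ this gives
\begin{equation}
\Delta_q\simeq-\frac{8\,\mathrm G\,\as^2}{\sqrt\pi\,\ln2}\,
\frac{e^{4\eta\ln2}}{(14\zeta_3\eta)^{3/2}},\qquad
\Delta_g\propto-\as^2\,\frac{e^{(4\ln2-2)\eta}}{\sqrt\eta},
\end{equation}
where $\mathrm G$ is Catalan's constant. The corrections thus grow as powers of the
hard scale, for as long as $|\Delta|\ll1$.

The gluons responsible for the Sudakov factor form a target off which the jet and
the other incoming parton scatter. That target undergoes high energy evolution as
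the hard scale increases, even at large $x$. At small $x$, Eq.~(\ref{eq:C}) shows in
addition that the hard scale dependence is sensitive to the preceding BFKL cascade.
It is then not described by an $x$-independent factor multiplying the small $x$
distribution.

Our first term is of order $\as^3$, so it amends the conclusion of \cite{Chien}
quoted above. It is nevertheless consistent with the cancellation found in
\cite{split}. To see this, consider one emission in $2-2\epsilon$ transverse
dimensions, with Coulomb phase $\beta|z|^{2\epsilon}/\epsilon$. After the Fourier
transform, the term with $m$ exchanges has the coefficient
\[
C_m=\frac{\Gamma(1+m\epsilon)\,\Gamma(1-\epsilon)}{\Gamma(1-(m+1)\epsilon)},\qquad
C_1^2-C_2=6\zeta_3\epsilon^3+\dots
\]
The squared amplitude acquires the relative correction
$6\zeta_3\epsilon\beta^2(k_T^2)^{-2\epsilon}$, which vanishes in four dimensions.
The integral over $k_T$, however, has the collinear pole $-1/(3\epsilon)$, and
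leaves $-2\zeta_3\beta^2$. This agrees with the position space value
$-\beta^2\int d\mu\,t^2$, and is the analogue of the Bethe--Maximon correction in
QED \cite{BM}. No new pole arises, so collinear factorization is not affected.

For an indication of the size in LHCb kinematics, take $p_T=20$~GeV and $y_Z=y_j$,
so that $Q_A=Q_B\simeq113$~GeV. The terms shown in Eq.~(\ref{eq:series}) give
$\Delta_q+\Delta_g\simeq-4\%$ at $1/r=5$~GeV with $\as=0.21$. They give about $-2\%$
at $1/r=10$~GeV with $\as=0.18$. This supports the suggestion of \cite{HKK} that the
loss of universality has little impact on those data. The correction does depend on
$r$, so it changes the normalized decorrelation and belongs in any N$^3$LL
prediction. The same formulas apply to a photon or a $W$ boson produced with a jet.

The result has the following limits. Eqs.~(\ref{eq:Dq}) and (\ref{eq:Dg}), as
statements about TMD distributions, use only discrete symmetries and leading
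logarithmic soft gluon evolution. Eq.~(\ref{eq:main}) also relies on rapidity
factorization for the whole collision, which we have assumed and not proved. It
refers to the winner-take-all axis, whereas the standard axis brings additional
non-global logarithms. Terms suppressed by $1/N_c^2$ may change the behavior at very
large $\eta$, and we have not computed the hard scale independent term
$\Delta_g(0)$ at small $x$. Finally, we have made no numerical comparison with data,
and the effect is far too small to explain the deficit in the total cross section
reported in \cite{HKK}.

\begin{thebibliography}{99}
\bibitem{LHCb} R.~Aaij et al.\ (LHCb), arXiv:1310.8197.
\bibitem{HKK} A.~van Hameren, P.~Kotko and K.~Kutak, arXiv:1505.02763.
\bibitem{MXY} A.~H.~Mueller, B.-W.~Xiao and F.~Yuan, arXiv:1308.2993.
\bibitem{XYZ} B.-W.~Xiao, F.~Yuan and J.~Zhou, arXiv:1703.06163.
\bibitem{Taels} P.~Taels, arXiv:2308.02449.
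\bibitem{HN} A.~van Hameren and M.~Nefedov, arXiv:2501.02619.
\bibitem{NLL} P.~Sun, B.~Yan, C.-P.~Yuan and F.~Yuan, arXiv:1810.03804;
Y.-T.~Chien, D.~Y.~Shao and B.~Wu, arXiv:1905.01335;
H.~Bouaziz, Y.~Delenda and K.~Khelifa-Kerfa, arXiv:2207.10147.
\bibitem{Chien} Y.-T.~Chien, R.~Rahn, D.~Y.~Shao, W.~J.~Waalewijn and B.~Wu,
arXiv:2205.05104; see also arXiv:2005.12279.
\bibitem{Collins} J.~Collins, \emph{Foundations of Perturbative QCD}, Cambridge
University Press (2011).
\bibitem{BMP} C.~J.~Bomhof, P.~J.~Mulders and F.~Pijlman, hep-ph/0601171;
C.~J.~Bomhof and P.~J.~Mulders, arXiv:0709.1390.
\bibitem{DMXY} F.~Dominguez, C.~Marquet, B.-W.~Xiao and F.~Yuan, arXiv:1101.0715.
\bibitem{break} J.~Collins and J.-W.~Qiu, arXiv:0705.2141;
J.~Collins, arXiv:0708.4410;
T.~C.~Rogers and P.~J.~Mulders, arXiv:1001.2977.
\bibitem{split} J.~Henn, R.~Ma, Y.~Xu, K.~Yan, Y.~Zhang and H.~X.~Zhu,
arXiv:2406.14604; F.~Buccioni, H.~Fang and K.~Yan, arXiv:2603.27123.
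\bibitem{RS} I.~Z.~Rothstein and I.~W.~Stewart, arXiv:1601.04695.
\bibitem{SYZ} M.~D.~Schwartz, K.~Yan and H.~X.~Zhu, arXiv:1801.01138.
\bibitem{BGGP} D.~Barcaro, A.~Gao, J.~R.~Gaunt and A.~Pathak, arXiv:2607.14259.
\bibitem{Balitsky} I.~Balitsky, hep-ph/9509348; hep-ph/9807434.
\bibitem{Lipatov} L.~N.~Lipatov, Sov.\ Phys.\ JETP 63 (1986) 904; hep-ph/9610276.
\bibitem{BLS} J.~Bartels, L.~N.~Lipatov and A.~Sabio Vera, arXiv:0807.0894.
\bibitem{Collins02} J.~C.~Collins, hep-ph/0204004.
\bibitem{GSW} E.~Gardi, J.~M.~Smillie and C.~D.~White, arXiv:1304.7040.
\bibitem{DGOPS} M.~Diehl, J.~R.~Gaunt, D.~Ostermeier, P.~Pl\"o\ss l and
A.~Sch\"afer, arXiv:1510.08696.
\bibitem{Mueller} A.~H.~Mueller, Nucl.\ Phys.\ B415 (1994) 373.
\bibitem{KLW} A.~Kovner, M.~Lublinsky and H.~Weigert, hep-ph/0608258.
\bibitem{NW} H.~Navelet and S.~Wallon, hep-ph/9705296.
\bibitem{DDP} L.~J.~Dixon, C.~Duhr and J.~Pennington, arXiv:1207.0186.
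\bibitem{BM} H.~A.~Bethe and L.~C.~Maximon, Phys.\ Rev.\ 93 (1954) 768.
\end{thebibliography}

\end{document}
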